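\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Wp}{W^{1,p}_0(\Omega)}
\newcommand{\X}{\mathcal X}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\title[Sobolev extremals on planar convex domains]
{Uniqueness and Sharp Stability of Sobolev Extremals on Planar Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega\subset\R^2$ be a bounded convex domain of class $C^{2,\alpha}$, let $1<p<\infty$, and let $p<q<p^*$. We first show that the extremal of the embedding $W^{1,p}_0(\Omega)\subset L^q(\Omega)$ is nondegenerate and unique up to a constant factor. This extends the theorem of Lin~\cite{Lin} from $p=2$ to the whole range of exponents; Brasco and Lindgren~\cite{BL} had obtained uniqueness for $p>2$ and $q$ close to $p$. We then prove stability of the inequality and of its Euler--Lagrange equation, with the optimal powers $\max\{2,p\}$ and $\max\{1,p-1\}$. The implicit function theorem, which is not directly available for the $p$-Laplacian, is replaced by a disturbed spectral gap for the exact remainder, combined with a regularization that keeps the scaling of the equation.
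\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

Given $1<p<\infty$ and a bounded domain $\Omega\subset\R^n$, put $p^*:=np/(n-p)$ if $p<n$ and $p^*:=\infty$ otherwise. For $1\le q<p^*$, the Sobolev inequality on $\Omega$ reads
\begin{equation}\label{eq:sobolev}
 S\|f\|_{L^q(\Omega)}\le\|\nabla f\|_{L^p(\Omega)},\qquad f\in\Wp,
\end{equation}
where $S=S(\Omega,p,q)$ is the optimal constant. The embedding is compact, so extremals exist. They do not change sign, and for $q\ne p$ a multiple of each of them solves the Lane--Emden problem
\begin{equation}\label{eq:LE}
 -\Div(|\nabla u|^{p-2}\nabla u)=u^{q-1},\quad u>0\quad\text{in }\Omega,
 \qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

Extremals are in general not explicit, and two questions present themselves. Is the extremal unique up to a constant factor? If it is, does the deficit in \eqref{eq:sobolev} control the distance to it?

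For $q\le p$, uniqueness holds in every domain by a hidden convexity; see D\'iaz and Sa\'a~\cite{DiazSaa}. For $q>p$ the answer depends on the geometry. Uniqueness holds in balls, by symmetrization and the theorem of Adimurthi and Yadava~\cite{AY}, but it may fail in annuli and dumbbells~\cite{Dancer,Kawohl,Nazarov}. Convexity is the natural hypothesis under which it is expected.

When $p=2$, Lin~\cite{Lin} proved uniqueness of extremals in planar convex domains for all $q>2$. Uniqueness among all positive solutions was obtained by Dancer~\cite{Dancer} and by Damascelli, Grossi, and Pacella~\cite{DGP} in symmetric planar domains, and by De Marchis, Grossi, Ianni, and Pacella~\cite{DGIP} in convex planar domains for large $q$ and bounded energy. Lin shows that solutions of Morse index one are nondegenerate, and then continues them in $q$ by the implicit function theorem.

For $p\ne2$ the linearized operator is degenerate or singular on the critical set of the solution, and its natural domain changes with the solution. The continuation argument therefore breaks down. Results are known at the two ends of the range of $q$. Brasco and Lindgren~\cite{BL} proved that, for $p>2$ and a smooth domain, there is a non-explicit $\bar q>p$ such that the extremal is unique when $p<q<\bar q$. Hynd and Lindgren~\cite{HL} proved uniqueness in convex domains for $p>n$ and $q=\infty$. To our knowledge, the analogue of Lin's theorem has remained open for every $p\neq2$.

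The lack of a second-order expansion is also the main difficulty in the stability theory of the critical Sobolev inequality. There, Figalli and Zhang~\cite{FZ} extended the theorem of Bianchi and Egnell~\cite{BE} to $p\ne2$ by showing that the spectral gap of the linearized operator survives in a nonlinear, or \emph{disturbed}, form. Liu and Zhang~\cite{LZ} carried this over to critical points. For the trace inequality, Ma, Zhang, and Zhou~\cite{MZZ} and Yu and Zhou~\cite{YZ} formulated the disturbed gap directly for the exact Taylor remainders. In these works the extremals are classified beforehand, and the gap is used to prove stability. Here it is used to prove uniqueness.

\subsection{Problem setup and main results}

From now on $\Omega\subset\R^2$ is a bounded convex domain of class $C^{2,\alpha}$, $0<\alpha<1$, containing the origin, and
\[
 1<p<\infty,\qquad p<q<p^*.
\]
We write $\nu$ for the outer normal, $d:=\dist(\cdot,\partial\Omega)$, and
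\[
 m:=\frac qp,\qquad \sigma:=\frac p{q-p},\qquad \bar p:=\max\{2,p\}.
\]
Integrals and norms are over $\Omega$ unless indicated otherwise.

Let $u\in\Wp$ solve \eqref{eq:LE}, and let $Z_u:=\{\nabla u=0\}$. By \cite{Lieberman,Vazquez}, $\nabla u$ is H\"older continuous on $\overline\Omega$ and $\partial_\nu u<0$. Thus $u\simeq d$, the set $Z_u$ is a compact subset of $\Omega$, and Schauder theory gives $u\in C^\infty(\Omega\setminus Z_u)\cap C^2(\overline\Omega\setminus Z_u)$. Damascelli and Sciunzi~\cite[Theorem~1.1]{DS} proved that $|Z_u|=0$ and
\begin{equation}\label{eq:DS}
 \int_{\Omega\setminus Z_u}|\nabla u|^{p-2-b}|D^2u|^2\,dx
 +\int|\nabla u|^{-b(p-1)}\,dx<\infty
 \qquad\text{for }0\le b<1.
\end{equation}

Set $\|\phi\|_u^2:=\int|\nabla u|^{p-2}|\nabla\phi|^2\,dx$. For $p\le2$, let $\X_u$ be the space of all $\phi\in W^{1,2}_0(\Omega)$ with $\|\phi\|_u<\infty$. For $p>2$, let $\X_u$ be the completion of $C_c^\infty(\Omega)$ under $\|\cdot\|_u$. In the latter case, \eqref{eq:DS} and H\"older's inequality give $\Wp\subset\X_u\subset W^{1,s}_0(\Omega)$ for some $s>1$. In both cases $\X_u$ embeds compactly in $L^2(\Omega)$. On $\X_u$ define
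\begin{equation}\label{eq:Q}
 \begin{split}
 Q_u(\phi,\psi)&:=\int\bigl(\mathcal A_u\nabla\phi\cdot\nabla\psi-(q-1)u^{q-2}\phi\psi\bigr)\,dx,\\
 \mathcal A_u&:=|\nabla u|^{p-2}\Bigl(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Bigr),
 \end{split}
\end{equation}
and $Q_u(\phi):=Q_u(\phi,\phi)$. When $q<2$, the zero-order term is finite by Hardy's inequality. The equation gives
\[
 Q_u(u,\phi)=(p-q)\int u^{q-1}\phi\,dx,
\]
so that $Q_u(u)<0$. We write $\phi\perp u$ if $Q_u(u,\phi)=0$. We say that $u$ has \emph{Morse index one} if $Q_u(\phi)\ge0$ for all $\phi\in\X_u$ with $\phi\perp u$. Equivalently, $Q_u$ is not negative definite on any two-dimensional subspace.

\begin{theorem}[Uniqueness and nondegeneracy]\label{thm:unique}
Problem \eqref{eq:LE} has exactly one solution $U$ of Morse index one, and
\[
 Q_U(\phi)>0\qquad\text{for all }\phi\in\X_U\setminus\{0\}\text{ with }\phi\perp U.
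\]
The extremals of \eqref{eq:sobolev} are precisely the nonzero multiples of $U$.
\end{theorem}

In particular, $U$ has all the symmetries of $\Omega$. The next two theorems answer the stability question.

\begin{theorem}[Sharp gradient stability]\label{thm:stability}
There is $c=c(\Omega,p,q)>0$ such that, for all $f\in\Wp\setminus\{0\}$,
\begin{equation}\label{eq:stability}
 \frac{\|\nabla f\|_p}{\|f\|_q}-S\ge c\,\inf_{t\in\R}
 \left(\frac{\|\nabla(f-tU)\|_p}{\|\nabla f\|_p}\right)^{\max\{2,p\}}.
\end{equation}
The exponent cannot be lowered.
\end{theorem}

Put $\mathcal P(f):=-\Div(|\nabla f|^{p-2}\nabla f)-|f|^{q-2}f\in W^{-1,p'}(\Omega)$, where $p'=p/(p-1)$.

\begin{theorem}[Local critical-point stability]\label{thm:critical}
There are $\delta,C>0$, depending on $\Omega,p,q$, such that every $f\in\Wp$ with $\|\nabla(f-U)\|_p\le\delta$ satisfies
\begin{equation}\label{eq:critical}
 \|\nabla(f-U)\|_p^{\max\{1,p-1\}}\le C\|\mathcal P(f)\|_{W^{-1,p'}(\Omega)}.
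\end{equation}
The exponent cannot be lowered.
\end{theorem}

\begin{remark}
We make no claim about dimensions $n\ge3$, domains with corners, or the existence of solutions of \eqref{eq:LE} with higher Morse index.
\end{remark}

The proof of Theorem~\ref{thm:unique} never continues a solution of the degenerate problem. We replace $|\nabla u|^p$ by $(|\nabla u|^2+\kappa u^{2m})^{p/2}$. Regularizations of this form were used by Sakaguchi~\cite{Sakaguchi} and by Borrelli, Mosconi, and Squassina~\cite{BMS} to prove concavity properties. What matters here is that the regularized equation has the same translation and scaling invariances as \eqref{eq:LE}. Lin's boundary sign argument can therefore be adapted to it, for $\kappa=0$ and $\kappa>0$ alike. For small $\kappa>0$, deforming $\Omega$ to a disc then shows that there is at most one solution of index one. For $\kappa=0$, the exact-remainder method of \cite{MZZ,YZ} turns nondegeneracy into strict local minimality in $\Wp$, and strict local minimizers persist under regularization. Two solutions of index one for $\kappa=0$ would thus produce two for $\kappa>0$. No information on the shape of $Z_u$ is needed.

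The paper is arranged as follows. Section~2 introduces the regularized problems and proves the linear spectral gap. Section~3 derives the disturbed spectral gap. Section~4 proves uniqueness for the regularized problem, and Section~5 completes the proofs of the three theorems.

\section{The linear spectral gap}

\subsection{A scale-invariant regularization}

For $0\le\kappa\le1$ and $f\in\Wp$, define
\[
 L_\kappa(z,\xi):=\frac1p\bigl(|\xi|^2+\kappa|z|^{2m}\bigr)^{p/2}-\frac1qz_+^q,
 \qquad J_\kappa(f):=\int L_\kappa(f,\nabla f)\,dx.
\]
The functional $J_\kappa$ is of class $C^1$ and weakly lower semicontinuous. By a \emph{$\kappa$-solution} we mean a nonzero critical point $u$ of $J_\kappa$. Testing with $\min\{u,0\}$ shows that $u\ge0$. Hence, with $R:=(|\nabla u|^2+\kappa u^{2m})^{1/2}$,
\begin{equation}\label{eq:reg}
 -\Div(R^{p-2}\nabla u)+\kappa mR^{p-2}u^{2m-1}=u^{q-1}.
\end{equation}
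The $0$-solutions are the solutions of \eqref{eq:LE}. Since $m\sigma=\sigma+1$, equation \eqref{eq:reg} is invariant under
\begin{equation}\label{eq:scaling}
 u\longmapsto\mu^\sigma u(\mu\,\cdot+y),\qquad\mu>0,\ y\in\R^2,
\end{equation}
as well as under rotations.

\begin{lemma}[Regularity and bounds]\label{lem:reg}
Let $0<\kappa\le1$ and $0<\beta<\min\{\alpha,q-1\}$. Every $\kappa$-solution $u$ is smooth in $\Omega$ and satisfies
\[
 \|u\|_{C^{2,\beta}(\overline\Omega)}\le C,\qquad u\ge d/C.
\]
The constant depends only on $p,q,\kappa,\beta$, on an upper bound for $\|\nabla u\|_p$, and on the diameter and the $C^{2,\alpha}$ character of $\Omega$.
\end{lemma}

\begin{proof}
Distinguishing whether $|\nabla u|\ge u^m$ or not, we see that $|\nabla u|^p\le C(R^{p-2}|\nabla u|^2+u^q)$. Testing \eqref{eq:reg} with $(u-k)_+$ therefore gives
\begin{equation}\label{eq:DG}
 \int_{\{u>k\}}|\nabla u|^p\,dx\le C\int_{\{u>k\}}u^q\,dx,\qquad k\ge0.
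\end{equation}
Fix $r\in(q,p^*)$, and put $k_j:=K(1-2^{-j})$ and $y_j:=\int(u-k_j)_+^r\,dx$. By \eqref{eq:DG} and Sobolev's inequality, $y_{j+1}\le(C^{j+1}K^{q-r}y_j)^{r/p}$. Thus $y_j\to0$ if $K$ is large in terms of $y_0$, and $u\le C$. Taking $k=0$ in \eqref{eq:DG} and using Poincar\'e's inequality, we also get $\|u\|_\infty\ge1/C$.

The flux and the lower-order terms in \eqref{eq:reg} are now bounded by $C(|\nabla u|+u)^{p-1}$, and $R^{p-2}|\nabla u|^2\ge c|\nabla u|^p-Cu^p$. By \cite{Trudinger}, $u$ is continuous on $\overline\Omega$ and positive in $\Omega$. On compact subsets of $\Omega$ we then have $R\simeq1+|\nabla u|$, so $u$ is smooth by \cite{Tolksdorf} and Schauder theory.

In nondivergence form, \eqref{eq:reg} reads
\begin{equation}\label{eq:nondiv}
 \Bigl(\delta_{ij}+(p-2)\frac{u_iu_j}{R^2}\Bigr)u_{ij}
 =-R^{2-p}u^{q-1}+\kappa m u^{2m-1}\Bigl(1-(p-2)\frac{|\nabla u|^2}{R^2}\Bigr).
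\end{equation}
The eigenvalues of the coefficient matrix lie between $1$ and $p-1$. The right-hand side is bounded in absolute value by $C(1+|\nabla u|)$. This is clear for $p\le2$, while for $p>2$ we have $R^{2-p}u^{q-1}\le\kappa^{1-p/2}u^{2m-1}$.

For such equations with merely bounded, uniformly elliptic coefficients and zero boundary data, an interior $C^{1,\gamma}$ estimate holds in the plane \cite[Theorem~12.4]{GT}, and a $C^{1,\gamma}$ estimate at boundary points holds in every dimension \cite[Theorem~1.1]{SS}. Together they give $\|u\|_{C^{1,\gamma}(\overline\Omega)}\le C$ for some $\gamma>0$. In particular, $u\ge1/C$ on some disc of radius $1/C$.

Since $2m-1>1$, the right-hand side of \eqref{eq:nondiv} is at most $Cu$. Hopf's barrier, applied along a chain of discs, yields $u\ge d/C$. Consequently $R\ge1/C$ on $\overline\Omega$, and two applications of Schauder's estimates to \eqref{eq:nondiv} finish the proof.
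\end{proof}

\begin{lemma}[Maxima along rays]\label{lem:rays}
Let $0<\kappa\le1$, and let $f$ belong to the open cone
\[
 \mathcal O_\kappa:=\{f\in\Wp:m\kappa^{p/2}\|f\|_q^q<\|f_+\|_q^q\}.
\]
Then $t\mapsto J_\kappa(tf)$ has a unique maximum point $t(f)$ in $(0,\infty)$, and $t(f)$ depends continuously on $f$. Moreover, every $\kappa$-solution $u$ satisfies $\frac{d^2}{dt^2}J_\kappa(tu)|_{t=1}<0$.
\end{lemma}

\begin{proof}
With $\Theta(A,B):=(A+B)^{p/2-1}(A+mB)$, we have
\[
 t^{1-q}\frac d{dt}J_\kappa(tf)
 =\int\Theta\bigl(t^{2-2m}|\nabla f|^2,\kappa|f|^{2m}\bigr)\,dx-\|f_+\|_q^q .
\]
The condition $q<p^*$ is equivalent to $1+q/2-q/p>0$, and so
\[
 \partial_A\Theta=(A+B)^{p/2-2}\Bigl(\frac p2A+\Bigl(1+\frac q2-\frac qp\Bigr)B\Bigr)>0 .
\]
Hence the right-hand side of the first identity decreases strictly from $+\infty$ to $m\kappa^{p/2}\|f\|_q^q-\|f_+\|_q^q$, and it is jointly continuous in $(t,f)$. This gives the first assertion. For $f=u$ it vanishes at $t=1$ and has a negative derivative there, which gives the second.
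\end{proof}

For a $\kappa$-solution with $\kappa>0$, we set $Z_u:=\emptyset$ and $\X_u:=W^{1,2}_0(\Omega)$, and we let $Q_u$ be the second variation of $J_\kappa$ at $u$. By Lemma~\ref{lem:rays}, $Q_u(u)<0$. The relation $\phi\perp u$ and Morse index one are defined as before.

For $\kappa>0$ the mixed derivative $\partial_z\partial_\xi L_\kappa(u,\nabla u)=(p-2)\kappa mR^{p-4}u^{2m-1}\nabla u$ belongs to $C^1(\overline\Omega)$, so its contribution can be integrated by parts. Thus, for all $\kappa\in[0,1]$,
\begin{equation}\label{eq:Qgeneral}
 Q_u(\phi,\psi)=\int(\mathcal A\nabla\phi\cdot\nabla\psi-W\phi\psi)\,dx,
 \qquad |W|\le C(1+d^{q-2}).
\end{equation}
Here $\mathcal A:=\partial_\xi^2L_\kappa(u,\nabla u)$ is positive definite and of class $C^1$ on $\overline\Omega\setminus Z_u$, and $W$ is smooth in $\Omega$. Note that $W\in L^s(\Omega)$ for some $s>1$, and that
\begin{equation}\label{eq:conormal}
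 \mathcal A\nu=(p-1)|\partial_\nu u|^{p-2}\nu\qquad\text{on }\partial\Omega.
\end{equation}

\subsection{The kernel of the linearized operator}

\begin{lemma}\label{lem:kernel}
Let $0\le\kappa\le1$, let $u$ be a $\kappa$-solution, and let $\phi\in\X_u$ satisfy $Q_u(\phi,\cdot)=0$ on $\X_u$. Then:
\begin{enumerate}
\item $\phi\in C^1(\overline\Omega\setminus Z_u)$, and $\phi$ is of class $W^{2,2}$ near $\partial\Omega$;
\item if $\phi$ vanishes on a nonempty open subset of $\Omega$, or if $\partial_\nu\phi$ vanishes on an open arc of $\partial\Omega$, then $\phi=0$;
\item for every $a\in\R$ and $b\in\R^2$,
\begin{equation}\label{eq:pohozaev}
 \int_{\partial\Omega}|\partial_\nu u|^{p-1}\,\partial_\nu\phi\,(ax+b)\cdot\nu\,ds=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Omega\setminus Z_u$ the function $\phi$ solves $\Div(\mathcal A\nabla\phi)=-W\phi$, and $|W\phi|\le C|\phi|/d$. By Hardy's inequality and elliptic estimates, $\phi\in W^{1,s}$ near $\partial\Omega$ implies $\phi\in W^{2,s}$ in a smaller collar. Starting from $s=2$ we obtain every finite $s$. Together with interior regularity, this proves (1).

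Suppose that $\kappa=0$, and put $V:=|\nabla u|^{p-2}\nabla u$. This field is continuous, vanishes on $Z_u$, and is smooth elsewhere. By \eqref{eq:DS} with $b=\max\{2-p,0\}$, its pointwise gradient is square integrable. Truncating its components near zero, we see that
\begin{equation}\label{eq:V}
 V\in W^{1,2}(\Omega),\qquad\partial_iV=\mathcal A\nabla\partial_iu\quad\text{a.e.}
\end{equation}
It follows, as in \cite{DS}, that $\Omega\setminus Z_u$ is connected. Indeed, one component contains a collar of $\partial\Omega$. Any other component $D$ would have $V=0$ on $\partial D$, so that $V\in W^{1,2}_0(D)$ and $0=\int_D\Div V=-\int_Du^{q-1}$, which is absurd.

We now use the following result of Alessandrini~\cite{Alessandrini}. If $\mathcal A$ is measurable, locally bounded and locally uniformly elliptic in a planar domain, and $W\in L^s_{\rm loc}$ with $s>1$, then a weak solution of $\Div(\mathcal A\nabla\phi)+W\phi=0$ that vanishes on an open set vanishes identically. Since $\Omega\setminus Z_u$ is connected and has full measure, the first case of (2) follows. In the second case, the extension of $\phi$ by zero across the arc is a weak solution, with $\mathcal A=I$ and $W=0$ outside $\Omega$, and the same result applies.

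To prove (3), set
\[
 \zeta:=(ax+b)\cdot\nabla u+a\sigma u .
\]
Differentiating \eqref{eq:scaling} shows that $\Div(\mathcal A\nabla\zeta)+W\zeta=0$ in $\Omega\setminus Z_u$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $Z_u$; for $\kappa>0$ take $\chi=0$. We claim that
\begin{equation}\label{eq:cutoff}
 \chi\zeta\in\X_u,\qquad Q_u(\zeta,\chi\phi)=0,
\end{equation}
where $Q_u$ denotes the integral in \eqref{eq:Qgeneral}.

Only $\kappa=0$ needs a proof. By \eqref{eq:DS}, $\|\chi\zeta\|_u<\infty$. The functions obtained by replacing each $\partial_iu$ in $\chi\zeta$ with $(|\partial_iu|-\varepsilon)_+\operatorname{sgn}\partial_iu$ are Lipschitz, have compact support, and converge to $\chi\zeta$ in the norm $\|\cdot\|_u$. Hence $\chi\zeta\in\X_u$. Next, \eqref{eq:V} gives
\[
 \mathcal A\nabla\zeta=(ax+b)_j\,\partial_jV+a(1+\sigma)(p-1)V\in L^2(\Omega).
\]
We take the distributional divergence, using $\Div V=-u^{q-1}$ and $1+(1+\sigma)(p-1)=\sigma(q-1)$. This gives $Q_u(\zeta,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. The identity extends to $\varphi=\chi\phi$ by density, in $W^{1,2}$ if $p\le2$ and in $\X_u$ if $p>2$. This proves \eqref{eq:cutoff}.

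The function $(1-\chi)\phi\in W^{1,2}_0(\Omega)$ vanishes near $Z_u$, so $Q_u(\zeta,(1-\chi)\phi)=0$. Therefore $Q_u(\zeta,\phi)=0$. On the other hand, $Q_u(\phi,\chi\zeta)=0$, and integration by parts gives
\[
 Q_u(\phi,(1-\chi)\zeta)=\int_{\partial\Omega}\zeta\,\mathcal A\nabla\phi\cdot\nu\,ds .
\]
So this boundary integral vanishes. Since $\zeta=\partial_\nu u\,(ax+b)\cdot\nu$ on $\partial\Omega$, \eqref{eq:conormal} yields \eqref{eq:pohozaev}.
\end{proof}

\subsection{Nondegeneracy}

The second step of the next proof is Lin's argument~\cite{Lin}. The first step replaces Courant's nodal theorem, which we cannot apply directly because $\phi$ is not known to be continuous on $Z_u$.

\begin{proposition}[Linear spectral gap]\label{prop:linear}
Let $0\le\kappa\le1$, and let $u$ be a $\kappa$-solution of Morse index one. Then $Q_u(\phi)>0$ for every nonzero $\phi\in\X_u$ with $\phi\perp u$. In particular, $Q_u$ has trivial kernel.
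\end{proposition}

\begin{proof}
The form $Q_u$ is nonnegative on the hyperplane $\{\psi\perp u\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:null}
 \psi\perp u\ \text{ and }\ Q_u(\psi)=0\quad\Longrightarrow\quad Q_u(\psi,\cdot)=0\ \text{ on }\X_u.
\end{equation}
Assume that $\phi\ne0$ lies in the kernel, and put $g:=\partial_\nu\phi\in C(\partial\Omega)$.

\medskip
\noindent\textbf{Step 1: $g$ changes sign at most twice.}
Suppose that $g$ has strictly alternating signs at four points $P_1,\dots,P_4$ in cyclic order. For small $r$, the function $\phi$ then has strictly alternating signs on the convex sets $N_i:=\Omega\cap B_r(P_i)$. Say that $\phi>0$ on $N_1\cup N_3$.

Let $\mathcal Y:=\X_u$ if $\kappa=0$ and $p>2$, and $\mathcal Y:=W^{1,2}_0(\Omega)$ otherwise. Choose $\psi_j\in C_c^\infty(\Omega)$ converging to $\phi$ in $\mathcal Y$. With $\chi$ as in the proof of Lemma~\ref{lem:kernel}, put $\phi_j:=(1-\chi)\phi+\chi\psi_j$. Then $\phi_j\in C^1(\overline\Omega)$ and $\phi_j\to\phi$ in $\mathcal Y$. If $r$ is small, $\phi_j=\phi$ on each $N_i$.

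A path from $P_1$ to $P_3$ in $\overline\Omega$ meets every path from $P_2$ to $P_4$. Hence either $N_1,N_3$ lie in different components of $\{\phi_j>0\}$, or $N_2,N_4$ lie in different components of $\{\phi_j<0\}$. After passing to a subsequence, and possibly changing the sign of $\phi$ and relabelling, we may assume the former for all $j$.

Let $D_j$ be the component containing $N_1$. The functions $\phi_j\mathbf1_{D_j}$ and $(\phi_j)_+-\phi_j\mathbf1_{D_j}$ are Lipschitz, vanish on $\partial\Omega$, and are bounded in $\mathcal Y$. Along a subsequence they converge weakly and almost everywhere to nonnegative functions $\phi',\phi''\in\mathcal Y$ with
\[
 \phi'+\phi''=\phi_+,\qquad\phi'\phi''=0,\qquad
 \phi'=\phi\ \text{ on }N_1,\qquad\phi''=\phi\ \text{ on }N_3.
\]
In particular $\nabla\phi'=\mathbf1_{\{\phi'>0\}}\nabla\phi$ a.e., and likewise for $\phi''$. Therefore $\phi',\phi''\in\X_u$, and
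\[
 Q_u(\phi')=Q_u(\phi,\phi')=0,\qquad Q_u(\phi'')=Q_u(\phi,\phi'')=0,\qquad Q_u(\phi',\phi'')=0.
\]
Some nonzero linear combination $\psi$ of $\phi'$ and $\phi''$ satisfies $\psi\perp u$. By \eqref{eq:null} it lies in the kernel. But it vanishes on $N_2$, which contradicts Lemma~\ref{lem:kernel}(2).

\medskip
\noindent\textbf{Step 2: $g$ vanishes on an arc.}
Since $\Omega$ is convex and contains the origin, the map
\[
 \gamma(x):=\frac{\nu(x)}{x\cdot\nu(x)},\qquad x\in\partial\Omega,
\]
traces the boundary of the polar body of $\Omega$ once and monotonically, though perhaps not strictly so. We claim that there is an affine function $\ell\not\equiv0$ such that $g\,(\ell\circ\gamma)\ge0$ on $\partial\Omega$.

If $g$ does not change sign, take $\ell=\pm1$. Otherwise, by Step~1, two points split $\partial\Omega$ into arcs $I^\pm$ with $\pm g\ge0$ on $I^\pm$. If the images of these two points under $\gamma$ are distinct, then $\gamma(I^+)$ and $\gamma(I^-)$ lie on opposite closed sides of the line joining them. If the images coincide, then $\gamma$ is constant on one of the two arcs, and we take a supporting line of the polar body at that point. In both cases an affine function vanishing on the line, with the appropriate sign, has the required property.

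Write $\ell(y)=a+b\cdot y$. Then $(ax+b)\cdot\nu=(x\cdot\nu)\,\ell(\gamma(x))$ and $x\cdot\nu>0$. Thus \eqref{eq:pohozaev} forces $g\,(\ell\circ\gamma)\equiv0$. The image of $\gamma$ is not contained in a line, so $\ell\circ\gamma\ne0$ on some open arc, and $g=0$ there. Lemma~\ref{lem:kernel}(2) gives $\phi=0$, a contradiction.

The kernel is therefore trivial, and \eqref{eq:null} completes the proof.
\end{proof}

\section{The disturbed spectral gap}

In this section $\kappa=0$ and $u$ solves \eqref{eq:LE}. Put $M:=\int u^q\,dx=\int|\nabla u|^p\,dx$.

\subsection{The exact remainders}

For $r>1$ and vectors or scalars $\xi,\eta$, set, as in \cite{YZ},
\[
 \mathscr M_r(\xi,\eta):=\bigl(|\xi+\eta|^{r-2}(\xi+\eta)-|\xi|^{r-2}\xi\bigr)\cdot\eta .
\]
The standard monotonicity inequalities give
\begin{equation}\label{eq:M}
 \mathscr M_r(\xi,\eta)\simeq_r(|\xi|+|\eta|)^{r-2}|\eta|^2.
\end{equation}
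For $h\in\Wp$ define
\[
 \mathcal H[h]:=\int\mathscr M_p(\nabla u,\nabla h)\,dx,\qquad
 \mathcal K[h]:=\int\mathscr M_q(u,h)\,dx .
\]
The relation $h\perp u$ means $\int u^{q-1}h\,dx=0$. By the equation, it also gives $\int|\nabla u|^{p-2}\nabla u\cdot\nabla h\,dx=0$. Differentiating along $u+th$, we find, for $h\perp u$,
\begin{equation}\label{eq:GB}
 \begin{split}
 \mathcal G[h]&:=\|\nabla(u+h)\|_p^p-M=p\int_0^1\mathcal H[th]\,\frac{dt}t,\\
 \mathcal B[h]&:=\|u+h\|_q^q-M=q\int_0^1\mathcal K[th]\,\frac{dt}t .
 \end{split}
\end{equation}
By \eqref{eq:M}, $\mathcal G[h]\simeq\mathcal H[h]$ and $\mathcal B[h]\simeq\mathcal K[h]$. Moreover,
\begin{equation}\label{eq:Hlower}
 \mathcal H[h]\ge c\|\nabla h\|_p^{\bar p}\qquad\text{if }\|\nabla h\|_p\le1 .
\end{equation}
For $p\ge2$ this is immediate from \eqref{eq:M}. For $p<2$ it follows from H\"older's inequality
\[
 \|\nabla h\|_p^2\le\bigl\||\nabla u|+|\nabla h|\bigr\|_p^{2-p}
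 \int(|\nabla u|+|\nabla h|)^{p-2}|\nabla h|^2\,dx .
\]

\begin{lemma}\label{lem:index}
If $u$ is an extremal of \eqref{eq:sobolev}, then it has Morse index one.
\end{lemma}

\begin{proof}
Let $\phi\in\X_u$ with $\phi\perp u$. By density when $p>2$, we may assume that $\phi\in\Wp$. Minimality gives, as $s\to0$,
\[
 \mathcal G[s\phi]\ge M\Bigl(\bigl(1+\mathcal B[s\phi]/M\bigr)^{p/q}-1\Bigr)
 =\Bigl(\frac pq+o(1)\Bigr)\mathcal B[s\phi].
\]
Divide by $s^2$ and use \eqref{eq:GB}. By \eqref{eq:M}, the integrand on the left is dominated by $C|\nabla u|^{p-2}|\nabla\phi|^2$ if $p\le2$, and by $C(|\nabla u|+|\nabla\phi|)^p$ if $p>2$. So the left side tends to $\frac p2\int\mathcal A_u\nabla\phi\cdot\nabla\phi\,dx$. By Fatou's lemma, the lower limit of the right side is at least $\frac p2(q-1)\int u^{q-2}\phi^2\,dx$.
\end{proof}

\subsection{The nonlinear gap}

The following is the analogue of \cite[Proposition~2.3]{YZ}, and Step~1 follows the proof given there. Step~2 has to deal with the vanishing of $u$ on $\partial\Omega$.

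\begin{proposition}[Disturbed spectral gap]\label{prop:gap}
Let $u$ have Morse index one. There are $\theta,\rho\in(0,1)$ such that
\begin{equation}\label{eq:gap}
 \mathcal K[h]\le\theta\,\mathcal H[h]
 \qquad\text{for all }h\in\Wp\text{ with }h\perp u\text{ and }\|\nabla h\|_p\le\rho .
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are nonzero $h_k\perp u$ with $\|\nabla h_k\|_p\to0$ and $\mathcal K[h_k]>(1-1/k)\mathcal H[h_k]$. Put
\[
 \varepsilon_k^2:=\mathcal H[h_k]\longrightarrow0,\qquad\phi_k:=h_k/\varepsilon_k .
\]
If $p\ge2$, then $(\phi_k)$ is bounded in $\X_u$ by \eqref{eq:M}. If $p<2$, it is bounded in $\Wp$ by \eqref{eq:Hlower}. Both spaces embed compactly in $L^2(\Omega)$. Along a subsequence, $\phi_k\to\phi$ weakly in the respective space, strongly in $L^2$, and almost everywhere. Hence $\int u^{q-1}\phi\,dx=0$.

\medskip
\noindent\textbf{Step 1: the gradient term.}
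Let $K\subset\Omega\setminus Z_u$ be compact, let $s:=\min\{p,2\}$, and put
\[
 E_k:=\{x\in K:|\nabla\phi_k(x)|\le\varepsilon_k^{-1/2}\}.
\]
Since $\nabla\phi_k\rightharpoonup\nabla\phi$ in $L^s(K)$, we have $|K\setminus E_k|\to0$ and $\mathbf1_{E_k}\nabla\phi_k\rightharpoonup\nabla\phi$ in $L^s(K)$. On $E_k$, Taylor's formula gives, uniformly,
\[
 \varepsilon_k^{-2}\mathscr M_p(\nabla u,\varepsilon_k\nabla\phi_k)
 =(1+o(1))\,\mathcal A_u\nabla\phi_k\cdot\nabla\phi_k .
\]
As $\mathscr M_p\ge0$, weak lower semicontinuity yields $\int_K\mathcal A_u\nabla\phi\cdot\nabla\phi\,dx\le1$. Exhausting $\Omega\setminus Z_u$, we obtain
\begin{equation}\label{eq:step1}
 \int\mathcal A_u\nabla\phi\cdot\nabla\phi\,dx\le1 .
\end{equation}
When $p<2$, the weight $|\nabla u|^{p-2}$ is bounded below, so \eqref{eq:step1} shows that $\phi\in W^{1,2}_0(\Omega)$. Thus $\phi\in\X_u$ in all cases.

\medskip
\noindent\textbf{Step 2: the zero-order term.}
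We claim that
\begin{equation}\label{eq:step2}
 \limsup_{k\to\infty}\varepsilon_k^{-2}\mathcal K[h_k]\le(q-1)\int u^{q-2}\phi^2\,dx .
\end{equation}
Fix $r$ with $\max\{q,2\}<r<p^*$. By \eqref{eq:M}, Sobolev's inequality, and \eqref{eq:Hlower},
\[
 \int_{\{|h_k|>1\}}\mathscr M_q(u,h_k)\,dx\le C\|h_k\|_r^r\le C\varepsilon_k^{2r/\bar p}=o(\varepsilon_k^2).
\]
The functions $\varepsilon_k^{-2}\mathscr M_q(u,h_k)\mathbf1_{\{|h_k|\le1\}}$ converge a.e.\ to $(q-1)u^{q-2}\phi^2$. If $q\ge2$, they are bounded by $C\phi_k^2$, and \eqref{eq:step2} follows from the strong $L^2$ convergence.

Suppose that $q<2$, so that $p<2$. For each $\tau>0$ the same argument applies on $\{d\ge\tau\}$, and only the boundary layer remains. The function $\Psi(t):=(1+t)^{p-2}t^2$ is increasing and comparable to $\min\{t^2,t^p\}$. Since $u\simeq d$ and $q>p$,
\[
 \mathscr M_q(u,h_k)\le C(d+|h_k|)^{p-2}h_k^2=Cd^p\,\Psi(|h_k|/d)
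 \qquad\text{on }\{|h_k|\le1\}.
\]
Write $|\nabla h_k|=g_1+g_2$, where $g_1:=|\nabla h_k|\mathbf1_{\{|\nabla h_k|\le1\}}$. As $\nabla u$ is bounded, \eqref{eq:M} gives $\|g_1\|_2^2+\|g_2\|_p^p\le C\varepsilon_k^2$. The pointwise Hardy inequality~\cite{Hajlasz} states that $|h_k|\le Cd\,\mathsf M(|\nabla h_k|)$ a.e., where $\mathsf M$ is the Hardy--Littlewood maximal operator. Hence
\[
 \int\Psi(|h_k|/d)\,dx\le C\int\bigl((\mathsf Mg_1)^2+(\mathsf Mg_2)^p\bigr)\,dx\le C\varepsilon_k^2 .
\]
The set $\{d<\tau,\ |h_k|\le1\}$ therefore contributes at most $C\tau^p\varepsilon_k^2$ to $\mathcal K[h_k]$. Letting $\tau\to0$ proves \eqref{eq:step2}.

By the choice of $h_k$, the left side of \eqref{eq:step2} is at least $1$. Thus $\phi\ne0$, and \eqref{eq:step1} gives $Q_u(\phi)\le0$. Since $\phi\perp u$, this contradicts Proposition~\ref{prop:linear}.
\end{proof}

\begin{corollary}\label{cor:strict}
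For $u$ and $h$ as in Proposition~\ref{prop:gap},
\begin{equation}\label{eq:strict}
 \|\nabla(u+h)\|_p^p-M^{1-p/q}\|u+h\|_q^p\ge c\|\nabla h\|_p^{\bar p}.
\end{equation}
\end{corollary}

\begin{proof}
Applying \eqref{eq:gap} to $th$ in \eqref{eq:GB} gives $\frac pq\mathcal B[h]\le\theta\mathcal G[h]$. By the concavity of $t\mapsto t^{p/q}$, the left side of \eqref{eq:strict} is at least $\mathcal G[h]-\frac pq\mathcal B[h]\ge(1-\theta)\mathcal G[h]$. Now use \eqref{eq:Hlower}.
\end{proof}

\section{Uniqueness for the regularized problem}

Set $\kappa_0:=\frac14m^{-2/p}$.

\begin{lemma}\label{lem:energy}
If $0<\kappa\le\kappa_0$, every $\kappa$-solution satisfies
\[
 \int(R^p+u^q)\,dx\le C(p,q)\,J_\kappa(u).
\]
\end{lemma}

\begin{proof}
Put $A:=\int R^p\,dx$ and $I:=\kappa\int R^{p-2}u^{2m}\,dx\le A$. Testing \eqref{eq:reg} with $u$ gives $\int u^q\,dx=A+(m-1)I\le mA$. Hence $J_\kappa(u)=\frac{m-1}q(A-I)$. Since $\kappa^{1/2}u^m\le R$, H\"older's inequality yields
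\[
 I\le\kappa^{1/2}\int R^{p-1}u^m\,dx\le\kappa^{1/2}m^{1/p}A\le A/2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:regunique}
If $0<\kappa\le\kappa_0$, there is at most one $\kappa$-solution of Morse index one in $\Omega$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: the unit disc $B$.}
Let $u$ be a $\kappa$-solution of index one in $B$. By rotation invariance, $x_1\partial_2u-x_2\partial_1u\in W^{1,2}_0(B)$ lies in the kernel of $Q_u$. By Proposition~\ref{prop:linear} it vanishes, so $u$ is radial.

Let $v$ be another such solution, and choose $\mu$ so that $\tilde v(r):=\mu^\sigma v(\mu r)$ satisfies $\tilde v(0)=u(0)$. By \eqref{eq:scaling}, both $u$ and $\tilde v$ solve
\[
 \partial_\xi L_\kappa(u,u')(r)=\frac1r\int_0^rs\,\partial_zL_\kappa(u,u')(s)\,ds .
\]
For $z>0$ the function $L_\kappa$ is smooth and $\partial_\xi^2L_\kappa>0$. On any compact interval $[0,r_0]$ where both solutions are positive, $e:=|u-\tilde v|+|u'-\tilde v'|$ therefore satisfies $e(r)\le C\int_0^re(s)\,ds$. So $u=\tilde v$ up to their first zero. This forces $\mu=1$ and $u=v$.

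\medskip
\noindent\textbf{Step 2: local continuation.}
Let $G$ be the Minkowski functional of $\Omega$, and put
\[
 G_t(x):=(1-t)G(x)+t|x|,\qquad\Omega_t:=\{G_t<1\},\qquad0\le t\le1 .
\]
These domains are convex and uniformly of class $C^{2,\alpha}$, with $\Omega_0=\Omega$ and $\Omega_1=B$. Choose $0<c_0<\inf_{t,x}|x|/G_t(x)$, and a smooth nondecreasing function $\omega$ equal to $0$ near $0$ and to $1$ near $1$. The maps
\[
 T_t(x):=\Bigl[c_0+\omega(|x|)\Bigl(\frac{|x|}{G_t(x)}-c_0\Bigr)\Bigr]x
\]
are $C^{2,\alpha}$ diffeomorphisms from $\overline B$ onto $\overline{\Omega_t}$, depending smoothly on $t$. We use them to pull back functions on $\Omega_t$ to $B$.

Fix $0<\beta<\min\{\alpha,q-1\}$. Let $C^{k,\beta}_0$ denote the functions in $C^{k,\beta}(\overline B)$ that vanish on $\partial B$. Let $\mathcal U\subset C^{2,\beta}_0$ be the open set of those that are positive in $B$ and have negative normal derivative. The pull-back of \eqref{eq:reg} is an equation $F(t,\hat u)=0$, where
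\[
 F:[0,1]\times\mathcal U\longrightarrow C^{0,\beta}(\overline B)
\]
is of class $C^1$. To see this, put $\varrho:=1-|x|^2$. The map $\hat u\mapsto\hat u/\varrho$ is bounded from $C^{1,\beta}_0$ to $C^{0,\beta}$, and it sends $\mathcal U$ to functions that are positive on $\overline B$. Each power $\hat u^{j}=\varrho^{j}(\hat u/\varrho)^{j}$, with $j\in\{q-1,2m-1,2m\}$, thus depends smoothly on $\hat u$. Moreover, $R>0$ on $\overline B$.

At a solution $u$, the derivative $\partial_{\hat u}F$ is the pull-back of $\phi\mapsto-\Div(\mathcal A\nabla\phi)-W\phi$. Its second-order part is an isomorphism from $C^{2,\beta}_0$ onto $C^{0,\beta}$. The remaining part is bounded on $C^{1,\beta}_0$, hence compact. If $u$ has index one, Proposition~\ref{prop:linear} shows that $\partial_{\hat u}F$ is invertible. The implicit function theorem then gives a locally unique $C^1$ branch $t\mapsto u_t$ through $u$.

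By Hardy's inequality, the pulled-back forms $Q_u$ on $W^{1,2}_0(B)$ depend continuously on $(t,\hat u)$ in operator norm, and each is the sum of a coercive and a compact form. Being negative definite on a given two-dimensional subspace is an open condition, so limits of solutions of index one have index one. If $u$ has index one, then $Q_u$ is positive, hence coercive, on a hyperplane. So all nearby solutions have index one as well.

\medskip
\noindent\textbf{Step 3: global continuation.}
Let $u_0$ have index one in $\Omega_0$, and continue it to a maximal interval. Its energy is
\[
 E(t)=\int_BL_\kappa\bigl(\hat u_t,(DT_t)^{-\top}\nabla\hat u_t\bigr)\det DT_t\,dx .
\]
Since $u_t$ is a critical point, only the derivative of $T_t$ contributes to $E'(t)$. By Lemma~\ref{lem:energy},
\[
 |E'(t)|\le C\int_{\Omega_t}(R^p+u_t^q)\,dx\le CE(t).
\]
Thus $E(t)$ and $\|\nabla u_t\|_p$ stay bounded. Lemma~\ref{lem:reg}, applied with an exponent slightly larger than $\beta$, confines $\hat u_t$ to a compact subset of $\mathcal U$. At the right endpoint of the interval a subsequence converges to a solution of index one. By Step~2 the branch extends to that endpoint, and beyond it unless it is $t=1$. Hence the branch is defined on $[0,1]$.

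Any two such branches agree at $t=1$ by Step~1. The set where they agree is closed, and it is open by local uniqueness. They therefore agree at $t=0$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Persistence under regularization}

\begin{lemma}\label{lem:persist}
Let $u$ be a solution of \eqref{eq:LE} of Morse index one. For all small $\kappa>0$ there are a $\kappa$-solution $u_\kappa$ of Morse index one and a positive multiple $f_\kappa$ of $u_\kappa$ such that $f_\kappa\to u$ in $\Wp$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
With $\rho$ as in Proposition~\ref{prop:gap}, consider the weakly compact set
\[
 \mathcal D:=\{u+h:h\in\Wp,\ h\perp u,\ \|\nabla h\|_p\le\rho\}.
\]
For $f\in\mathcal D$ we have $\int u^{q-1}f\,dx=M$, and so $\|f_+\|_q\ge\|u\|_q$. Hence $\mathcal D\subset\mathcal O_\kappa$ for small $\kappa$. The functional
\[
 \Phi_\kappa(f):=\sup_{t>0}J_\kappa(tf)
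\]
is weakly lower semicontinuous and homogeneous of degree zero. For $f\in\mathcal D$,
\[
 0\le J_\kappa(tf)-J_0(tf)\le C\kappa^{1/2}(t^p+t^q),
\]
so $\Phi_\kappa\to\Phi_0$ uniformly on $\mathcal D$. By Corollary~\ref{cor:strict},
\[
 \Phi_0(f)=\Bigl(\frac1p-\frac1q\Bigr)\Bigl(\frac{\|\nabla f\|_p}{\|f_+\|_q}\Bigr)^{\frac{pq}{q-p}}
 \ge\Phi_0(u)+c\|\nabla(f-u)\|_p^{\bar p},\qquad f\in\mathcal D .
\]
Consequently, minimizers $f_\kappa$ of $\Phi_\kappa$ on $\mathcal D$ converge strongly to $u$. For small $\kappa$ they lie in the relative interior of $\mathcal D$. By homogeneity, $u_\kappa:=t(f_\kappa)f_\kappa$ is then a local minimizer of $\Phi_\kappa$ in $\Wp$, and $t(u_\kappa)=1$.

Let $\varphi\in\Wp$ and $t_s:=t(u_\kappa+s\varphi)$. By Lemma~\ref{lem:rays}, $t_s\to1$ as $s\to0$, and
\[
 0\le\Phi_\kappa(u_\kappa+s\varphi)-\Phi_\kappa(u_\kappa)
 \le J_\kappa(t_su_\kappa+st_s\varphi)-J_\kappa(t_su_\kappa)
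 =s\,J_\kappa'(u_\kappa)\varphi+o(s).
\]
Since $s$ may have either sign, $u_\kappa$ is a $\kappa$-solution.

Suppose that its index is not one. By density, there is $\varphi\in C_c^\infty(\Omega)$ such that $Q_{u_\kappa}$ is negative definite on the plane spanned by $u_\kappa$ and $\varphi$. By Lemma~\ref{lem:reg}, the function $(t,s)\mapsto J_\kappa(tu_\kappa+s\varphi)$ is of class $C^2$ near $(1,0)$, and it has a strict local maximum there. Thus, for small $s\ne0$,
\[
 \Phi_\kappa(u_\kappa+s\varphi)=J_\kappa(t_su_\kappa+st_s\varphi)<J_\kappa(u_\kappa)=\Phi_\kappa(u_\kappa).
\]
This contradicts local minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
If $f$ is an extremal, so is $|f|$, and a multiple of $|f|$ solves \eqref{eq:LE}. As $\Omega$ is connected, $f$ has constant sign. By Lemma~\ref{lem:index}, every extremal is thus a multiple of a solution of index one. In particular, such a solution exists.

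Let $u,v$ be two solutions of index one. For small $\kappa$, the solutions $u_\kappa$ and $v_\kappa$ given by Lemma~\ref{lem:persist} coincide, by Proposition~\ref{prop:regunique}. Letting $\kappa\to0$ shows that $u$ and $v$ are proportional. Since both solve \eqref{eq:LE} and $q\ne p$, they are equal. The positivity of $Q_U$ is Proposition~\ref{prop:linear}.
\end{proof}

\subsection{The stability estimates}

We now use the notation of Section~3 with $u=U$, so that $S^p=M^{1-p/q}$. Every $f$ close to $U$ in $\Wp$ can be written as
\begin{equation}\label{eq:modulation}
 f=a(U+h),\qquad a:=\frac1M\int U^{q-1}f\,dx,\qquad h\perp U,
\end{equation}
with $|a-1|+\|\nabla h\|_p\le C\|\nabla(f-U)\|_p$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Both sides of \eqref{eq:stability} are invariant under multiplication by constants. For $f$ close to $U$, the estimate follows from \eqref{eq:modulation} and Corollary~\ref{cor:strict}. If it failed globally, then, since the infimum in \eqref{eq:stability} is at most $1$, it would fail with constants tending to zero along a minimizing sequence $(f_k)$ with $\|f_k\|_q=\|U\|_q$. By the compactness of the embedding, uniform convexity, and Theorem~\ref{thm:unique}, a subsequence converges strongly to $\pm U$. This contradicts the local estimate.

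For optimality, fix a nonzero $\varphi\in C_c^\infty(\Omega\setminus Z_U)$. For $f=U+s\varphi$, the deficit is $O(s^2)$ and the distance to $\R U$ is comparable to $|s|$. So the exponent is at least $2$. Next fix a nonzero $\varphi\in C_c^\infty(B)$, and set
\begin{equation}\label{eq:bump}
 f_r:=U+r\varphi(\cdot/r),\qquad r\to0.
\end{equation}
The gradient of $f_r-U$ is uniformly bounded and supported in $B_r$. Hence the deficit is $O(r^2)$, while the distance is comparable to $r^{2/p}$. So the exponent is at least $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Write $f$ as in \eqref{eq:modulation}, and put $\Gamma:=\|\mathcal P(f)\|_{W^{-1,p'}}$. Since $h\perp U$ and $a$ is close to $1$, Proposition~\ref{prop:gap} gives
\[
 \Gamma\|\nabla h\|_p\ge\langle\mathcal P(f),h\rangle
 =a^{p-1}\mathcal H[h]-a^{q-1}\mathcal K[h]\ge c\,\mathcal H[h].
\]
By \eqref{eq:Hlower}, $\|\nabla h\|_p^{\bar p-1}\le C\Gamma$. We also obtain $0\le\mathcal G[h]+\mathcal B[h]\le C\mathcal H[h]\le C\Gamma$. Testing with $U+h$ instead, we get
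\[
 \bigl|a^{p-1}(M+\mathcal G[h])-a^{q-1}(M+\mathcal B[h])\bigr|\le C\Gamma ,
\]
and so $|a-1|\le C\Gamma$. As $\bar p-1\ge1$ and $|a-1|\le1$, these bounds imply \eqref{eq:critical}.

The functions $(1+s)U$ have residual $O(|s|)$, so the exponent is at least $1$. For $f_r$ as in \eqref{eq:bump}, the flux and the source term differ from those of $U$ by uniformly bounded functions supported in $B_r$. Hence
\[
 \|\mathcal P(f_r)\|_{W^{-1,p'}}\le Cr^{2/p'}\le C\|\nabla(f_r-U)\|_p^{p-1},
\]
and the exponent is at least $p-1$.
\end{proof}

\end{document}
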